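# Generalized Lyapunov exponents of a Lorentz gas with infinite horizon from a zeta function with an error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalized Lyapunov exponents $\lambda(\tau)$, $0<\tau\le1$, of the Lorentz gas on the square lattice for small disk radius $R$. Away from $\tau=1$ they are given by the leading zero of an explicit Fredholm determinant. We prove that the relative error is at most a power of $R$, uniformly down to the phase transition at $\tau=0$. For fixed $\tau<1$ we obtain $\tau\lambda(\tau)\sim c(\tau)R^{(1-\tau)/(1+\tau)}$ with an explicit constant. Close to the transition, the usual assumption of independent flights gives a wrong leading term. We also find the scaling limit at $\tau=1$, and show that for a generic radius the exponents are infinite for all $\tau>1$.

## 1 Introduction

The Lyapunov exponent measures the stretching along a typical trajectory. Fluctuations of the stretching factor $\Lambda$ are described by the generalized exponents, defined through $\langle\Lambda^\tau\rangle\approx e^{\tau\lambda(\tau)t}$. They are dominated by exponentially rare trajectories, which makes them hard to simulate and hard to estimate.

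Dahlqvist [1] computed them for the square Lorentz gas from an approximate zeta function, following Baladi, Eckmann and Ruelle (BER) [2]. This approximation treats successive flights as independent. He found a phase transition at $\tau=0$, and closed by asking for bounds on the error.

Parts of this picture have since become theorems. Anomalous diffusion was established by Szász and Varjú [3]. For the ordinary exponent, Chernov [4] proved the leading term conjectured in [5]. Dahlqvist [6] found the next term,
$$\lambda=2R\,(-2\log R+C_0+o(1)),\qquad C_0=1-4\log2+\frac{27\zeta(3)}{2\pi^2},\tag{1}$$
and Boca and Zaharescu [7] supplied the proof. The topological entropy, which corresponds to $\tau=1$, has a finite limit as $R\to0$ by a theorem of Burago, Ferleger and Kononenko [8].

We know of no rigorous asymptotics between these two endpoints. The thermodynamic formalism of Baladi and Demers [9] requires a finite horizon. The kinetic calculations for random scatterers [10] again assume independent flights. The Boltzmann–Grad limit [11, 12] retains the correlations, but it lets $R\to0$ with a bounded number of collisions, whereas here $t\to\infty$ comes first.

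In this paper we treat the whole interval. We introduce a zeta function which remembers one impact parameter from flight to flight. Our main result, Theorem 1, is that its leading zero $\hat h(\tau)$ satisfies
$$\tau\lambda(\tau)=\hat h(\tau)\left(1+O\big(R^{(1-\tau)/250}\big)\right)$$
with an absolute implied constant. Formula (1) is the endpoint $\tau\to0$ of this estimate. Theorems 2–5 show where the BER prediction is correct and where it fails.

Section 2 reduces the exponents to sums over words of lattice vectors and defines the zeta function. The theorems are stated and proved in section 3, and section 4 lists what remains open. One perturbation estimate is left to an appendix.

## 2 Theory

### 2.1 Generalized Lyapunov exponents

Disks of radius $R<1/2$ are centred on $\mathbb Z^2$, and the particle has unit speed. We use the standard facts on dispersing billiards from [13], including ergodicity. Up to sign, the transverse Jacobian $M(x,t)$ is a product of matrices
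$$\begin{pmatrix}1&\Delta\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\kappa&1\end{pmatrix},\qquad\kappa=\frac2{R\cos\alpha},$$
one for each flight of length $\Delta$ and one for each collision with angle of incidence $\alpha$. Its largest eigenvalue $\Lambda$ obeys $1\le M_{11}\le\Lambda\le\|M\|$. With $\langle\cdot\rangle$ the Liouville average over a unit cell, put
$$h^+(\tau)=\limsup_{t\to\infty}\frac1t\log\langle\Lambda^\tau\rangle,\qquad h^-(\tau)=\liminf_{t\to\infty}\frac1t\log\langle\Lambda^\tau\rangle .$$
Every statement about $\tau\lambda(\tau)$ is meant for both $h^+$ and $h^-$, so we do not assume that the limit exists. For $\tau\le0$ both vanish, since a set of measure at least $c/t$ has no collision up to time $t$.

Suppose that a collision turns the velocity from $v$ to $v'$, counterclockwise by $\psi\in(0,2\pi)$. The outward normal is $N=(v'-v)/|v'-v|$. With $\perp$ denoting rotation by $\pi/2$,
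$$\cos\alpha=\tfrac12|v'-v|=\sin\tfrac\psi2,\qquad w:=N\cdot v^\perp=N\cdot v'^\perp=\cos\tfrac\psi2.\tag{2}$$
We call $w$ the impact parameter.

The collision map preserves $d\theta\,dw/4\pi$, where $\theta$ is the direction of the velocity. Its averages are written $\langle\cdot\rangle_c$, and $\langle\Delta\rangle_c=(1-\pi R^2)/2R$. The BER zeta function of [1] is
$$Z^{\rm BER}_\tau(s)=1-\langle(\kappa\Delta)^\tau e^{-s\Delta}\rangle_c .\tag{3}$$

Until section 3.6 we take $R\le1/20$ and $0\le\tau\le1$, and write $\beta=1-\tau$. The constants $c,C$ and those in $O(\cdot)$ are absolute unless we indicate otherwise.

### 2.2 Free flights

A *letter* is a coprime vector $q\in\mathbb Z^2$. Write $\hat q=q/|q|$ and $\xi_q=2R|q|$. There is a unique lattice vector of the form
$$q^*=u_q\,q+q^\perp/|q|^2,\qquad 0\le u_q<1,$$
and it satisfies $\det(q,q^*)=1$. For $u\in[0,1]$ and $w,z\in[-1,1]$ define $X=X(u,w,z)\in[1,\infty]$ by
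$$\frac2X=1+\max\{(1-u)w+uz,\ -uw-(1-u)z\}=1+\tfrac12|w+z|+(\tfrac12-u)(w-z).\tag{4}$$
The following is an exact form of the shadowing condition in [6].

**Lemma 1.** *Consider a segment with direction $v$ which leaves the disk at $0$ and enters the disk at a letter $q$, with impact parameters $w,z\in(-1,1)$. It is free, that is, it meets no other disk, if and only if*
$$\xi_q<\gamma\,X(u_q,w,z),\qquad\text{where }\ \gamma=\hat q\cdot v\in[1-4R^2/|q|^2,\,1].$$

*Proof.* We have $q\cdot v^\perp=R(w-z)$, which gives the range of $\gamma$. If $|q|=1$ the segment is free and the inequality holds. Let $|q|>1$ and $f(x)=x\cdot v^\perp/R-w$. Since the disks are disjoint, another disk meets the segment exactly when its centre lies in the rectangle
$$|f(x)|\le1,\qquad 0<x\cdot v<q\cdot v .$$

Suppose that a lattice point $x$ lies there. Then so does the triangle with vertices $0,q,x$, apart from $0$ and $q$. Take a lattice point $x'$ of this triangle with least positive distance from the base. By Pick's theorem $\det(q,x')=\pm1$.

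The integer $q\cdot q^*$ is nonzero, because $(q\cdot q^*)^2+1=|q|^2|q^*|^2$. So $|q|^{-2}\le u_q\le1-|q|^{-2}$. As $|q^\perp\cdot v|\le2R<q\cdot v$, it follows that $0<q^*\cdot v<q\cdot v$. Hence $x'$ is $q^*$ or $q-q^*$. Finally,
$$f(q^*)=\frac{2\gamma}{\xi_q}-(1-u_q)w-u_qz>-1,\qquad -f(q-q^*)=\frac{2\gamma}{\xi_q}+u_qw+(1-u_q)z>-1 .$$
The segment is free exactly when both numbers exceed $1$. ∎

A letter is *short* if $|q|\le1/(4R)$. Flights with short letters are always free.

### 2.3 Exponents and sums over words

We now turn $\langle\Lambda^\tau\rangle$ into a sum. The change of variables is in the spirit of Mañé's formula for geodesic flows [14]. The construction of trajectories by minimizing length is classical, and was used for this billiard in [15].

Consider a piece of trajectory without tangencies, with collisions $p_0,\dots,p_n$ on the disks centred at $c_0=0,c_1,\dots,c_n$. Its *word* is $(q_1,\dots,q_n)$, where $q_j=c_j-c_{j-1}$. Let $v_j$ be the velocity before $p_j$, let $v_{n+1}$ be the final velocity, and let $\Delta_j=|p_j-p_{j-1}|$. Any segment from the disk at $c_{j-1}$ to the disk at $c_j$ makes an angle at most $3R$ with $q_j$.

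**Lemma 2.**

*(a) Each $q_j$ is coprime, and $q_j\ne q_{j+1}$.*

*(b) The piece is determined by its word, $v_0$ and $v_{n+1}$.*

*(c) The largest entry of the Jacobian from just before $p_0$ to just after $p_n$ is the lower left one. It equals*
$$J=\kappa_0\prod_{j=1}^n\kappa_jL_j,\qquad(1-2R)|q_j|\le\Delta_j\le L_j\le|q_j|.\tag{5}$$

*Proof.* (a) If $q_j=kq'$ with $k\ge2$, the point $p_{j-1}+(p_j-p_{j-1})/k$ lies in the disk at $c_{j-1}+q'$. If $q_j=q_{j+1}$, the midpoint of $p_{j-1}$ and $p_{j+1}$ lies in the disk at $c_j$. This is impossible, since both points lie strictly on the other side of the tangent at $p_j$.

(b) On the product of the closed disks consider the convex function
$$S(p)=v_0\cdot p_0+\sum_{j=1}^n|p_j-p_{j-1}|-v_{n+1}\cdot p_n.\tag{6}$$
Its gradient in $p_j$ is $v_j-v_{j+1}$. On a trajectory this is a nonzero vector along the inward normal. Thus the trajectory is the unique minimizer.

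(c) Follow the vector $(y,y')=(1,0)$. After collision $j$ it satisfies $y_j/y_j'\le1/\kappa_j$, and
$$y'_j=\kappa_jL_j\,y'_{j-1},\qquad L_j=\Delta_j+\kappa_j^{-1}+y_{j-1}/y'_{j-1}.$$
Since $q_j\cdot v_j=\Delta_j+R\cos\alpha_{j-1}+R\cos\alpha_j$, we get $L_j\le|q_j|$. Clearly $\Delta_j\ge|q_j|-2R$. Lastly $y_n\le y_n'=J$, and the first column of the Jacobian is at least $\kappa_0$ times the second. ∎

Define
$$g_s(q)=\Big(\frac R{2|q|}\Big)^\beta e^{-s|q|},\qquad k^\pm(q,q')=\big(\tfrac12|\hat q-\hat q'|\pm6R\big)_+^\beta,$$
with $0^0=0$, and give a word the weights
$$W^\pm_s=\prod_{j=1}^ng_s(q_j)\prod_{j=1}^{n-1}k^\pm(q_j,q_{j+1}).$$

A word is *realized* if it belongs to some trajectory. It is *safe* if the following three conditions hold.

1. $W_s^->0$.
2. The first and last letters are short.
3. Let $1<j<n$, and let $v_{j-1},v_j,v_{j+1}$ be any unit vectors within angle $3R$ of $q_{j-1},q_j,q_{j+1}$. Then the flight $q_j$ is free for the two impact parameters that (2) assigns to these vectors.

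**Lemma 3.** *Let $s>0$.*

*(a) If the sum of $W_s^+$ over all realized words is finite, then $h^+(\tau)\le s/(1-2R)$.*

*(b) If the sum of $W_s^-$ over safe words with $n$ letters is unbounded in $n$, then $h^-(\tau)\ge s$.*

*Proof.* Let $\Delta_0$ be the time to the first collision and $y_0$ the transverse coordinate of the incoming line. Liouville measure is proportional to $d\Delta_0\,d\theta_0\,dy_0$. By Lemma 2, on the trajectories with a given word this equals
$$J^{-1}\,d\Delta_0\,d\theta_0\,d\theta_{n+1},\tag{7}$$
and each triple $(\Delta_0,\theta_0,\theta_{n+1})$ occurs at most once.

(a) We have $\|M\|\le2(1+t)^2J$. By (2), (5) and the inequality $(x+3R)/(1-2R)\le x+6R$ for $0\le x\le1$, we also have $J^{-\beta}\le W_0^+$. A word completed within time $t$ has $\sum|q_j|\le t/(1-2R)$. Therefore
$$\langle\Lambda^\tau\rangle\le C(1+t)^3\Big(1+e^{st/(1-2R)}\sum W_s^+\Big).$$

(b) Extend each safe word to a *block* $(e_1,\pm e_2,q_1,\dots,q_n,\pm e_2)$. Choose the signs so that the angles with $q_1$ and $q_n$ are at least $\pi/2$. Every concatenation of blocks is safe.

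Give a block the weight $W_s^-\,k^-(e_2,e_1)$. This is at least $c(R,s)$ times the weight of the original word. So there is a finite family of blocks, all with the same number of letters, whose weights sum to at least $1$. Let $T_0$ be the largest value of $\sum|q_j|$ in the family.

For large $t$, concatenate blocks in all possible ways, stopping as soon as $\sum|q_j|>t-T_0-1$. No resulting word is a prefix of another. Their weights $W_s^-$ sum to at least $1$, because replacing a concatenation by all its one-block extensions does not decrease the total weight.

Take such a word, with $n$ letters, and any $v_0,v_{n+1}$ with $v_0\cdot q_1<0$ and $v_{n+1}\cdot q_n<0$. Minimize (6). No gradient $v_j-v_{j+1}$ vanishes, so each $p_j$ lies on its circle, with outward normal along $v_{j+1}-v_j$. This is the law of reflection. All flights are free because the word is safe. We have thus obtained a trajectory, and $J^{-\beta}\ge c(R)W_0^-$ by (5).

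Start it at any time $\Delta_0<1/2$ before $p_0$. It reaches $p_n$ before time $t-1/2$, so $M_{11}(t)\ge J/2$. Different words give disjoint sets of initial points. Hence (7) yields
$$\langle\Lambda^\tau\rangle\ge c(R)\sum W_0^-\ge c(R)\,e^{s(t-T_0-1)}.\qquad∎$$

### 2.4 A zeta function with memory

For $\sigma>0$ define
$$P_{\sigma,\tau}(w,z)=\frac3{\pi^2}\int_0^1du\int_0^{X(u,w,z)}\xi^\tau e^{-\sigma\xi}\,d\xi .\tag{8}$$
This kernel is continuous, positive and symmetric. Let $\mathcal P_{\sigma,\tau}$ be the corresponding operator on $L^2([-1,1],(1-z^2)^{-\tau/2}dz)$. Its largest eigenvalue $\rho(\sigma,\tau)$ is simple and has a positive continuous eigenfunction. Our zeta function is the Fredholm determinant
$$Z_\tau(s)=\det\big(1-R^{-2\tau}\mathcal P_{s/2R,\,\tau}\big).$$
Its largest real zero is
$$\hat h(\tau)=2R\hat\sigma,\qquad\text{where }\ \rho(\hat\sigma,\tau)=R^{2\tau}.\tag{9}$$

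We check that this zero exists for $\tau>0$ and record some bounds. Put $B=1+\sigma^{-2}$. Since $X\ge1$,
$$\frac cB\,\sigma^{-1-\tau}\le P_{\sigma,\tau}\le\frac{3\,\Gamma(1+\tau)}{\pi^2}\,\sigma^{-1-\tau},\qquad-\sigma\,\partial_\sigma\log P_{\sigma,\tau}\ge c\min(1,\sigma).\tag{10}$$
For the last inequality, note that $-\partial_\sigma\log P$ is the mean of $\xi$ under the integrand of (8). This mean can only decrease if we restrict to $\xi<1$. In particular $\rho$ decreases strictly to $0$ as $\sigma$ grows.

The kernel $P_{0,0}$ is the transition density of the impact parameter in the Boltzmann–Grad limit, and $\int_{-1}^1P_{0,0}(w,z)\,dz=1$ [11, 12]. Thus
$$\frac3{2\pi^2}\,\mathbf 1_{\{0<\xi<X\}}\,d\xi\,du\,dw\,dz$$
is a probability measure, whose expectation we denote by $\mathbb E$. Under it $w$ and $z$ are uniform, and $\xi$ has the limiting free path law of [6, 7]. That law has a bounded density which is $O(\xi^{-3})$, and
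$$\mathbb E\,\xi=1,\qquad\mathbb E\log\xi=\frac{27\zeta(3)}{2\pi^2}-3\log2 .$$

Set
$$Y=\log\xi-\tfrac14\log\big[(1-w^2)(1-z^2)\big],\qquad A=-2\log R+C_0,$$
so that $\mathbb EY=C_0$. The operator $\mathcal P_{\sigma,\tau}$ is unitarily equivalent to the operator on $L^2(dz/2)$ with kernel
$$\tilde P_{\sigma,\tau}(w,z)=\frac6{\pi^2}\int_0^1du\int_0^Xe^{\tau Y-\sigma\xi}\,d\xi .$$
Testing with the constant function and using Jensen's inequality gives
$$\rho\ge\mathbb Ee^{\tau Y-\sigma\xi}\ge e^{\tau C_0-\sigma}.$$
So (9) has exactly one solution. This inequality and the upper bound in (10) give
$$2R\tau A\le\hat h\le h_0:=\left(\frac{12}{\pi^2}\,\frac{\Gamma(1-\tau/2)^2\,\Gamma(1+\tau)}{\Gamma(2-\tau)}\,R^{1-\tau}\right)^{1/(1+\tau)}.\tag{11}$$
Here we used $\int_{-1}^1(1-z^2)^{-\tau/2}dz=2^\beta\,\Gamma(1-\tau/2)^2/\Gamma(2-\tau)$.

In the appendix we show that, for small $\sigma$ and $\tau$,
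$$\log\rho(\sigma,\tau)=C_0\tau-\sigma+O\big((\sigma+\tau)^{3/2}\big).\tag{12}$$
Consequently, when $\tau A$ is small,
$$\hat h(\tau)=2R\tau A\,\big(1+O(\sqrt{\tau A})\big).\tag{13}$$

## 3 Application to the Lorentz gas

### 3.1 Calculation of the lattice sums

Define $X_\delta$ by $2/X_\delta=(2/X-\delta)_+$. The arithmetic of the lattice enters through the following estimate.

**Lemma 4.** *Let $I$ be an arc of directions and $s=2R\sigma>0$. Then*
$$\sum_{\hat q\in I,\ \xi_q<X_\delta(u_q,w,z)}g_s(q)=\frac{|I|}2R^{-2\tau}\left[P_{\sigma,\tau}(w,z)+O\left(\sigma^{-1-\tau}\Big(\frac{|\delta|}\sigma+\frac{s^{1/5}}{|I|}\Big)\right)\right].$$
*Without the restriction on $\xi_q$, the same holds with $\delta=0$ and with $P_{\sigma,\tau}$ replaced by its upper bound in (10).*

*Proof.* We use a standard consequence of Weil's bound for Kloosterman sums [7, Lemma 2]. For intervals $\mathcal I\subset[0,m]$ and $U\subset[0,1]$,
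$$\#\{n\in\mathcal I:\gcd(n,m)=1,\ \bar n/m\in U\}=\frac{\varphi(m)}m|\mathcal I||U|+O_\epsilon(m^{1/2+\epsilon}),$$
where $\bar n$ is the inverse of $n$ modulo $m$.

For $q=(m,n)$ in the first octant, the first coordinate of $q^*$ shows that $u_q\equiv-\bar n/m+O(m^{-2})$ modulo $1$. The correction changes the count by $O(1)$ for each $m$. Sum over $m$ by parts, using $\sum_{m\le x}\varphi(m)/m=6x/\pi^2+O(\log2x)$. The symmetries of the square send $u_q$ to $\pm u_q$ modulo $1$, so for every arc
$$\#\{q:\hat q\in I,\ u_q\in U,\ |q|\le r\}=\frac3{\pi^2}|I||U|r^2+O(r^{8/5}).$$

By (4), $V(u)=X_\delta(u,w,z)/2R$ is monotone in $u$. Cutting $[0,1]$ into $\lceil r^{1/5}\rceil$ equal intervals therefore gives, for all $r>0$,
$$\#\{q:\hat q\in I,\ |q|<\min(r,V(u_q))\}=\frac3{\pi^2}|I|\int_0^1\min(r,V(u))^2\,du+O(r^{9/5}).$$
Partial summation against $(R/2r)^\beta e^{-sr}$ produces the stated main term, with $X_\delta$ in place of $X$. The error is
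$$O(R^\beta s^{\beta-9/5})=O(R^{-2\tau}\sigma^{-1-\tau}s^{1/5}).$$
Replacing $X_\delta$ by $X$ changes (8) by at most $|\delta|\sup_\xi\xi^{2+\tau}e^{-\sigma\xi}=O(|\delta|\sigma^{-2-\tau})$. The unrestricted sum is the case $V=\infty$. ∎

### 3.2 Generalized Lyapunov exponents

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for $0<\tau<1$ and $R^{1-\tau}\le c$,*
$$\left|\frac{h^\pm(\tau)}{\hat h(\tau)}-1\right|\le C\,R^{(1-\tau)/250}.$$

The idea is that, once the directions of the letters are roughly fixed, the sums over the individual letters decouple. The error is then a factor close to one for each collision, and such an error survives the limit $t\to\infty$.

**Step 1. Growth of the sums over words.** Let $s=2R\sigma$ with $\sigma\ge R$, and suppose that $B^4s^{1/10}$ is small. Divide the circle into equal arcs of length $\eta\asymp s^{1/10}$. For small $R$ we have $\eta\ge cR^{1/5}\ge6R$, and each arc contains the direction of a short letter.

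Let $I(\theta)$ be the arc containing $\theta$. A sum over words with $n$ letters can be written as
$$\eta^{-n}\int d\theta_1\cdots d\theta_n\sum_{\hat q_1\in I(\theta_1)}\cdots\sum_{\hat q_n\in I(\theta_n)} .$$
Put $\psi_j=\theta_{j+1}-\theta_j\in[0,2\pi)$ and $z_j=\cos(\psi_j/2)$. Call $\psi_j$ *good* if $8\eta<\psi_j<2\pi-8\eta$. We always have
$$k^+(q_j,q_{j+1})\le(\sin\tfrac{\psi_j}2+2\eta)^\beta,$$
and for good $\psi_j$ also
$$k^-(q_j,q_{j+1})\ge(\sin\tfrac{\psi_j}2-2\eta)^\beta>0 .$$

If $\psi_j$ is good, any velocities within angle $3R$ of $q_j$ and $q_{j+1}$ give an impact parameter within $2\eta$ of $z_j$. By (4), changing each of $w,z$ by at most $2\eta$ changes $2/X$ by at most $2\eta$. Also $2(1-\gamma)/\xi_q\le4R\le\eta$. So when $\psi_{j-1}$ and $\psi_j$ are both good, Lemma 1 shows that:

- in a realized word, $\xi_{q_j}<X_{3\eta}(u_{q_j},z_{j-1},z_j)$;
- the inequality $\xi_{q_j}<X_{-3\eta}(u_{q_j},z_{j-1},z_j)$ implies the third safety condition at $j$.

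Under either restriction, Lemma 4 and (10) give
$$\eta^{-1}\sum_{q_j}g_s(q_j)=\tfrac12R^{-2\tau}P_{\sigma,\tau}(z_{j-1},z_j)\,\big(1+O(B^2\eta)\big).$$
With no restriction, the left side is at most $C_1B\cdot\frac12R^{-2\tau}P_{\sigma,\tau}(z_{j-1},z_j)$, for some $C_1\ge1$.

Let $\mu(\psi)=\frac12\sin^\beta(\psi/2)$, so that $\mu\,d\psi=(1-z^2)^{-\tau/2}|dz|$. For good $\psi$ put $\mu^\pm=\frac12(\sin\frac\psi2\pm2\eta)^\beta$. For the other $\psi$ put $\mu^+=(C_1B)^2$ and $\mu^-=0$. Consider
$$\big[R^{-2\tau}(1\pm CB^2\eta)\big]^{n-2}\int\prod_{j=2}^{n-1}P_{\sigma,\tau}(z_{j-1},z_j)\prod_{j=1}^{n-1}\mu^\pm(\psi_j)\,d\psi_j .\tag{14}$$
Up to positive factors independent of $n$, which come from the two end letters, the upper sign bounds the sum of $W_s^+$ over realized words from above. The lower sign bounds the sum of $W_s^-$ over safe words from below.

For good $\psi$ we have $|\mu^\pm-\mu|\le C\eta\beta\sin^{\beta-1}(\psi/2)$. Hence $\int|\mu^\pm-\mu|\,d\psi\le CB^2\eta$, uniformly in $\beta$.

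Let $\phi$ be the positive eigenfunction of $\mathcal P_{\sigma,\tau}$. By (10), $\max\phi\le CB\min\phi$, and so $P_{\sigma,\tau}(w,z)\phi(z)\le CB^2\rho\,\phi(w)$. It follows that
$$\int P_{\sigma,\tau}(w,\cos\tfrac\psi2)\,\phi(\cos\tfrac\psi2)\,\mu^\pm(\psi)\,d\psi=\rho\,\phi(w)\big(1+O(B^4\eta)\big).$$
We iterate this in (14) and apply Lemma 3. The result is
$$\begin{aligned}R^{-2\tau}\rho(\sigma,\tau)<1-CB^4s^{1/10}&\ \Longrightarrow\ h^+\le s/(1-2R),\\ R^{-2\tau}\rho(\sigma,\tau)>1+CB^4s^{1/10}&\ \Longrightarrow\ h^-\ge s.\end{aligned}\tag{15}$$

**Step 2. The range $\tau\ge\tau_1:=R^{1/100}$.** By (10), replacing $\hat\sigma$ by $\hat\sigma(1\pm\varepsilon)$, with $\varepsilon\le1/2$, moves $\log\rho$ by at least $c\,\varepsilon\min(1,\hat\sigma)$. Thus (15) gives
$$h^\pm/\hat h=1+O\big((1+\hat\sigma^{-9})\,\hat h^{1/10}+R\big),$$
provided that this error is small.

By (11), $\hat\sigma\ge\tau_1$ and $\hat h\le CR^{(1-\tau)/2}$. If $\hat\sigma\le1$, the error is $O(R^{-9/100+1/10})=O(R^{1/100})$. If $\hat\sigma\ge1$, it is $O(R^{(1-\tau)/20})$. This proves the theorem for $\tau\ge\tau_1$.

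**Step 3. The range $0<\tau<\tau_1$.** By (13), $\hat h(\tau)/\tau=2RA\,(1+O(R^{1/250}))$ for all $\tau\le\tau_1$. Hölder's inequality gives $h^+(\tau)/\tau\le h^+(\tau_1)/\tau_1$. The upper bound now follows from Step 2.

For the lower bound, note that $M_{11}\ge\prod\kappa_{j-1}\Delta_j$, the product being over completed flights. Jensen's inequality, Fatou's lemma and the ergodic theorem give
$$\frac{h^-(\tau)}\tau\ge\lambda\ge\frac{\langle\log\kappa\Delta\rangle_c}{\langle\Delta\rangle_c}\ge2R\big(-2\log R+1-\log2+\langle\log\xi_q\rangle_c-CR\big).$$
Since $C_0=1-\log2+\mathbb E\log\xi$, it suffices to show that $\langle\log\xi_q\rangle_c=\mathbb E\log\xi+O(R^{1/9})$.

On the flights with letter $q$, the relation $q\cdot v^\perp=R(w-z)$ turns the collision measure into $R\,dw\,dz/(4\pi\gamma|q|)$. The condition of Lemma 1 lies between $\xi_q<X_{-4R}$ and $\xi_q<X$. Lemma 4, with $\tau=0$ and $I$ the whole circle, gives
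$$\langle e^{-\sigma\xi_q}\rangle_c=\mathbb Ee^{-\sigma\xi}+O(R^{1/5}\sigma^{-4/5}),\qquad\sigma\ge R^{1/9}.\tag{16}$$
For smaller $\sigma$ the difference is $O(\sigma)$, since both variables have bounded means. Inserting these bounds into
$$\log\xi=\int_0^\infty(e^{-\sigma}-e^{-\sigma\xi})\,\frac{d\sigma}\sigma$$
gives the required estimate. ∎

The bounds of Step 3 also enclose $\lambda$, so they contain (1).

### 3.3 A closed formula

When $\hat\sigma$ is large, the dominant flights are too short to be shadowed, and we can do better.

**Theorem 2.** *Let $0<\tau<1$ and let $h_0$ be as in (11). If $h_0$ and $R/h_0$ are smaller than an absolute constant, then*
$$h^\pm(\tau)=h_0\left(1+O\big(h_0\log^2h_0+e^{-h_0/(10R)}\big)\right).$$

In particular $h^\pm\sim h_0$ whenever $R^\tau\to0$ and $R^{1-\tau}\to0$. This includes every fixed $\tau\in(0,1)$.

The value $h_0$ is what the short-flight part of the zeta function in [1] predicts, once its prefactor $4/3$ is replaced by $12/\pi^2$, the value given by the density of coprime vectors in [6]. In this regime Theorem 2 is the error bound asked for in [1].

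*Proof.* By Möbius inversion, the number of letters with $\hat q\in I$ and $|q|\le r$ is
$$\frac3{\pi^2}|I|r^2+O\big(\min(r^2,\,r\log(2+r))\big).$$
As functions of the direction of $q'$, the kernels $k^\pm(q,q')$ have total variation at most $4$. Their integrals are $\int_0^{2\pi}\sin^\beta(\psi/2)\,d\psi+O(R)$. Partial summation in the angle and then in $r$ gives, uniformly in $q$ and for $h_0/2\le s\le2h_0$,
$$\sum_{q'}k^\pm(q,q')\,g_s(q')=(h_0/s)^{1+\tau}\big(1+O(h_0\log^2h_0)\big).$$
The letters that are not short contribute at most $2e^{-s/(5R)}\sum g_{s/5}(q')=O(e^{-h_0/(10R)})$.

Let $\varepsilon$ be the error term in the theorem. For $s=h_0(1+C\varepsilon)$ all row sums with $k^+$ are bounded by a number less than $1$, so Lemma 3(a) applies. For $s=h_0(1-C\varepsilon)$ all row sums with $k^-$ over short letters exceed a number greater than $1$. Words of short letters with positive weight are safe, so Lemma 3(b) applies. ∎

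### 3.4 The neighbourhood of the phase transition

For $\tau$ of order $1/\log(1/R)$, the BER approximation fails at leading order. This is so even if the exact distribution of flights is used in (3).

**Theorem 3.** *Let $R\to0$ and $R^{2\tau}\to b\in(0,1)$. Then $h^\pm(\tau)/2R\to\sigma(b)$, where $\rho(\sigma(b),0)=b$. The zero of (3), divided by $2R$, tends to the solution $\sigma_{\rm BER}(b)$ of $\mathbb Ee^{-\sigma\xi}=b$. For every $b\in(0,1)$,*
$$\sigma_{\rm BER}(b)<\sigma(b).$$

*Proof.* The first limit follows from Theorem 1, because $\rho$ is continuous and $\rho(\cdot,0)$ decreases strictly from $1$ to $0$.

For the second, write $(\kappa\Delta)^\tau=R^{-2\tau}(2R\Delta/\cos\alpha)^\tau$. By (16), $2R\Delta$ converges in law to $\xi$. The last factor therefore tends to $1$ in probability. It is bounded in $L^2$, since $2R\Delta$ and $1/\cos\alpha$ have bounded means. Hence $Z_\tau^{\rm BER}(2R\sigma)\to1-b^{-1}\mathbb Ee^{-\sigma\xi}$.

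It remains to show that $\rho(\sigma,0)>\mathbb Ee^{-\sigma\xi}$ for all $\sigma>0$. The right side is the Rayleigh quotient of the constant function. So it suffices to show that the continuous function $G(w)=\int P_{\sigma,0}(w,z)\,dz$ is not constant.

Let $T$ be the product of two independent uniform variables on $[0,1]$, and let $\chi(x)=(1-e^{-\sigma x})/\sigma$. By (4), $\frac{\pi^2}6G(1)$ and $\frac{\pi^2}6G(0)$ are the means of $\chi(V_1)$ and $\chi(V_0)$, where
$$V_1=\frac1{1-T},\qquad V_0=\frac2{1+T}.$$
Both variables have mean $\pi^2/6$. Their densities are
$$f_1(x)=\frac1{x^2}\log\frac x{x-1}\quad(x>1),\qquad f_0(x)=\frac2{x^2}\log\frac x{2-x}\quad(1<x<2).$$

On $(1,2)$ the function $x^2f_1$ decreases from $\infty$, while $x^2f_0$ increases from $0$ to $\infty$. So $f_1-f_0$ has the signs $+,-,+$, with changes at some $x_1\in(1,2)$ and at $2$. Subtract from $\chi$ the linear function that agrees with it at these two points. This does not change $\int\chi\,(f_1-f_0)$. By strict concavity the remainder has the signs $-,+,-$. Hence $G(1)<G(0)$. ∎

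### 3.5 The neighbourhood of $\tau=1$

When $R^{1-\tau}$ is not small, flights of bounded length dominate. For $0<a\le1$ let $H(a)>0$ be the unique solution of
$$\sum_{q\ \rm coprime}\frac a{a+e^{H|q|}}=1 .$$

**Theorem 4.** *Fix $a_0>0$. If $R$ is small enough and $a=R^{1-\tau}\in[a_0,1]$, then*
$$H(a)-3(1-\tau)-R\le h^-(\tau)\le h^+(\tau)\le\frac{H(a)}{1-2R}.$$
*In particular $h^\pm(1)=H(1)+O(R)$.*

*Proof.* Put $x_q=ae^{-H|q|}$ and $f_q=1/(1+x_q)\in[\frac12,1]$. The equation for $H$ says that $\sum x_qf_q=1$, and therefore
$$\sum_{q'\ne q}x_{q'}f_{q'}=f_q.\tag{17}$$
We have $W_s^+\le\prod ae^{-s|q_j|}$, and realized words have no equal neighbouring letters. By (17) their total weight is finite for every $s>H$. Lemma 3(a) gives the upper bound.

For the lower bound use only letters with $|q|\le R^{-1/3}$. Distinct letters satisfy $|\hat q-\hat q'|\ge1/(|q||q'|)$, so $k^-(q,q')\ge(4|q||q'|)^{-\beta}$ for small $R$. Every such word without equal neighbours is safe, and
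$$W_s^-\ge\prod a\,(8|q_j|^3)^{-\beta}e^{-s|q_j|}\ge\prod a\,e^{-(s+3\beta)|q_j|}.$$
Take $s=H-3\beta-R$, which is positive for small $R$. Each factor is then at least $e^Rx_{q_j}$. The truncation changes (17) by an amount exponentially small in $R^{-1/3}$, since $H\ge H(a_0)$. So the sums grow exponentially in $n$, and Lemma 3(b) applies. ∎

Theorems 1 and 4 together give the leading term of $h^\pm(\tau)$ as $R\to0$ throughout $0<\tau\le1$.

### 3.6 Beyond $\tau=1$

The zeta function of [1] gives finite exponents for all $\tau<2$. In fact no finite formula valid for all small $R$ can go past $\tau=1$.

**Theorem 5.** *For every $R\in(0,\frac12)$ we have $h^+(1)<\infty$. For $R$ in a dense $G_\delta$ subset of $(0,\frac12)$ we have $h^-(\tau)=\infty$ for all $\tau>1$.*

Climenhaga, Demers, Lima and Zhang [16] showed that a grazing periodic orbit can make the pressure of a finite horizon billiard map infinite in this range. The mechanism here is the same. What we add is that nearly grazing periodic orbits occur densely in our one-parameter family.

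*Proof.* Lemma 2 and (7) hold for all $R<1/2$. The number of words with $\sum|q_j|\le t/(1-2R)$ grows at most exponentially in $t$. This proves the first claim.

Consider a periodic orbit without tangencies, with period $T_p$ and multiplier $\Lambda_p$. It is hyperbolic, so the points which stay $\epsilon$-close to it for $k$ periods have measure at least $\Lambda_p^{-k}e^{-o(k)}$. All factors of $M$ have nonnegative entries, so these points have $M_{11}\ge c\,\Lambda_p^k(1-C\epsilon)^k$, with constants depending on the orbit. Hence
$$h^-(\tau)\ge(\tau-1)\,\frac{\log\Lambda_p}{T_p}.$$
Such orbits persist under small changes of $R$. The set of radii having one with $\log\Lambda_p/T_p>K$ is therefore open. By Baire's theorem it suffices to prove that it is dense for every $K$.

In a given interval choose $R_1<R_2$ at which $R(1-2R)$ takes different values, and let $R\in[R_1,R_2]$. For a large integer $m$, send a ray leftwards from $(m,\frac12)$, tangent to the top of the disk at $(1,0)$. Its angle with the horizontal is $\theta\sim(\frac12-R)/m$.

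The line of the ray passes at distance $R-\sin\theta$ from the origin. So the ray hits the disk at the origin with $\cos\alpha\sim\sqrt{2\theta/R}$, at height $R-O(\theta)$. It then rises at an angle asymptotic to $2\sqrt{2\theta/R}$ and clears the remaining disks of that row. It reaches height $\frac12$ at a point $(-d,\frac12)$, where
$$d\sim\tfrac14\sqrt{mR(1-2R)}\qquad(m\to\infty),$$
uniformly in $R$. Fix $m$ so large that the values of $d$ at $R_1$ and $R_2$ differ by more than $2$.

Now let the ray hit the disk at $(1,0)$ with $\cos\alpha=\epsilon>0$ instead. The endpoint depends continuously on $(R,\epsilon)$ up to $\epsilon=0$. So for every small $\epsilon$ there is a radius in $[R_1,R_2]$ for which $d$ is an integer.

The half-turns about $(m,\frac12)$ and $(-d,\frac12)$ then preserve the lattice. They extend our segment to a periodic orbit on the torus without tangencies. Its period stays bounded as $\epsilon\to0$, while $\Lambda_p\ge1+(1-2R_2)/\epsilon$. For small $\epsilon$ its exponent exceeds $K$. ∎

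## 4 Concluding remarks

We can now say when flights may be treated as independent. For fixed $0<\tau<1$ this gives the correct leading term. Within a distance of order $1/\log(1/R)$ from the phase transition it gives too small an exponent, and one impact parameter of memory repairs the error. At the same distance from $\tau=1$ one must respect the rule that a letter cannot follow itself. For $\tau>1$ and generic $R$, nearly grazing orbits make the exponents infinite.

Several questions remain. We have bounded $h^+$ and $h^-$, but have not proved that they coincide at fixed $R$. We made no attempt to optimize the exponent $1/250$. Theorem 5 concerns generic radii in the sense of Baire, and does not decide what happens for Lebesgue almost every radius.

## References

[1] P. Dahlqvist, *Lyapunov exponents and anomalous diffusion of a Lorentz gas with infinite horizon using approximate zeta functions*, J. Stat. Phys. **84**, 773 (1996); chao-dyn/9501001.

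[2] V. Baladi, J.-P. Eckmann and D. Ruelle, *Resonances for intermittent systems*, Nonlinearity **2**, 119 (1989).

[3] D. Szász and T. Varjú, *Limit laws and recurrence for the planar Lorentz process with infinite horizon*, J. Stat. Phys. **129**, 59 (2007).

[4] N. I. Chernov, *New proof of Sinai's formula for the entropy of hyperbolic billiard systems. Application to Lorentz gases and Bunimovich stadiums*, Funct. Anal. Appl. **25**, 204 (1991).

[5] B. Friedman, Y. Oono and I. Kubo, *Universal behavior of Sinai billiard systems in the small-scatterer limit*, Phys. Rev. Lett. **52**, 709 (1984).

[6] P. Dahlqvist, *The Lyapunov exponent in the Sinai billiard in the small scatterer limit*, Nonlinearity **10**, 159 (1997); chao-dyn/9601007.

[7] F. P. Boca and A. Zaharescu, *The distribution of the free path lengths in the periodic two-dimensional Lorentz gas in the small-scatterer limit*, Commun. Math. Phys. **269**, 425 (2007); math/0301270.

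[8] D. Burago, S. Ferleger and A. Kononenko, *Topological entropy of semi-dispersing billiards*, Ergodic Theory Dynam. Systems **18**, 791 (1998).

[9] V. Baladi and M. Demers, *Thermodynamic formalism for dispersing billiards*, arXiv:2009.10936.

[10] H. van Beijeren and O. Mülken, *Thermodynamic formalism for the Lorentz gas with open boundaries in $d$ dimensions*, nlin/0411032.

[11] J. Marklof and A. Strömbergsson, *Kinetic transport in the two-dimensional periodic Lorentz gas*, Nonlinearity **21**, 1413 (2008); *The Boltzmann–Grad limit of the periodic Lorentz gas*, Ann. of Math. **174**, 225 (2011).

[12] E. Caglioti and F. Golse, *On the Boltzmann–Grad limit for the two dimensional periodic Lorentz gas*, J. Stat. Phys. **141**, 264 (2010).

[13] N. Chernov and R. Markarian, *Chaotic Billiards*, American Mathematical Society (2006).

[14] R. Mañé, *On the topological entropy of geodesic flows*, J. Differential Geom. **45**, 74 (1997).

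[15] A. Blokh, M. Misiurewicz and N. Simányi, *Rotation sets of billiards with one obstacle*, Commun. Math. Phys. **266**, 239 (2006).

[16] V. Climenhaga, M. Demers, Y. Lima and H. Zhang, *Lyapunov exponents and nonadapted measures for dispersing billiards*, arXiv:2308.08042.

## Appendix

Here we prove (12). For $w+z\ge0$, formula (4) gives
$$D(w,z):=\int_0^1X^2\,du=\frac4{(1+w)(1+z)},$$
and $D(-w,-z)=D(w,z)$. Thus $D\in L^p([-1,1]^2)$ for every $p<2$.

Since $\tilde P_{0,0}\le CD^{1/2}$, the operator $\tilde P_{0,0}$ is Hilbert–Schmidt. Its kernel is symmetric and strictly positive, and it fixes the constant function. By Jentzsch's theorem its largest eigenvalue is $1$, and this eigenvalue is simple and isolated.

For $\tau\le1/20$ we have
$$|e^{\tau Y-\sigma\xi}-1|\le C\tau e^{|Y|/10}+(\sigma\xi)^{3/4}.$$
Integrating in $\xi$, and using Jensen's inequality in $u$, we get
$$|\tilde P_{\sigma,\tau}-\tilde P_{0,0}|\le C\tau D^{11/20}\big[(1-w^2)(1-z^2)\big]^{-1/40}+C\sigma^{3/4}D^{7/8}.$$
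Both functions on the right are square integrable, the first by Hölder's inequality with exponents $3/2$ and $3$. So the perturbation has norm $O(\tau+\sigma^{3/4})$. First order perturbation theory for a simple isolated eigenvalue gives
$$\rho(\sigma,\tau)=\mathbb Ee^{\tau Y-\sigma\xi}+O(\tau^2+\sigma^{3/2}).$$

Finally, $|e^x-1-x|\le C|x|^{3/2}e^{\max(x,0)}$ for all real $x$. The variable $\xi$ has moments of every order below $2$, and $|Y|$ has an exponential moment. Hence, for small $\tau$,
$$\mathbb Ee^{\tau Y-\sigma\xi}=1+C_0\tau-\sigma+O\big((\sigma+\tau)^{3/2}\big).$$
Taking logarithms gives (12).
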